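\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\title{Homogeneous pseudo-nearly K\"ahler six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify homogeneous strict nearly K\"ahler six-manifolds of arbitrary signature up to local isomorphism. Besides ten $3$-symmetric spaces, there are two one-parameter families and four isolated examples. These have signature $(2,4)$ and solvable automorphism algebras, and they have no Riemannian analogue.
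\end{abstract}
\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is nearly K\"ahler if $(\nabla_XJ)X=0$ for all $X$. Six is the lowest dimension in which such a manifold can fail to be K\"ahler, and in that case it is called strict. We say that $M$ is homogeneous if its automorphisms, that is, the isometries preserving $J$, act transitively. The basic examples are $3$-symmetric: each point is fixed by an automorphism with differential $-\frac12+\frac{\sqrt3}{2}J$.

For definite metrics, Butruille \cite{But} proved that the only simply connected homogeneous strict examples in dimension six are the $3$-symmetric spaces $\mathbb S^6$, $\mathbb S^3\times\mathbb S^3$, $\C P^3$ and $F(\C^3)$. This settled a conjecture of Wolf and Gray \cite{WG}.

Less is known for indefinite metrics. Kath \cite{Kath} and Sch\"afer \cite{Sch} described six pseudo-Riemannian analogues of Butruille's spaces. Sch\"afer and Schulte-Hengesbach \cite{SS} showed that $\SL(2,\R)\times\SL(2,\R)$ has a unique left invariant nearly K\"ahler structure. Alekseevsky, Kruglikov and Winther \cite{AKW} treated semisimple isotropy, and Kruglikov and Winther \cite{KW} treated automorphism groups of dimension at least nine. The general classification is recorded as open in \cite{ACDHV}. The difficulty is that the transitive group may be solvable, and its isotropy may be trivial or non-reductive.

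In this article we give the local classification with no assumption on the group. We multiply $g$ by a real constant so that its scalar curvature is $30$, and we identify $J$ with $-J$.

\begin{theorem}\label{main}
A connected locally homogeneous strict nearly K\"ahler six-manifold of any signature is locally isomorphic to exactly one of the following spaces.

\smallskip
\noindent\emph{(a)} The $3$-symmetric spaces
\[
\begin{array}{ll}
\hline
\text{Riemannian} & \text{Signature }(2,4)\\
\hline
G_2/\SU(3) & G_2^*/\SU(1,2)\\
\Sp(2)/\U(1)\Sp(1) & \Sp(1,1)/\U(1)\Sp(1),\quad \Sp(4,\R)/\U(1)\SL(2,\R)\\
\SU(3)/T^2 & \SU(1,2)/T^2,\quad \SL(3,\R)/(\R\times\mathrm{SO}(2))\\
\SU(2)^3/\Delta\SU(2) & \SL(2,\R)^3/\Delta\SL(2,\R)\\
\hline
\end{array}
\]
\emph{(b)} The following homogeneous structures of signature $(2,4)$ on $\R^6$, whose Lie algebra $\g g$ of infinitesimal automorphisms is solvable:
\[
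\begin{array}{lcccl}
\hline
M & \dim\g g & \dim[\g g,\g g] & \text{Isotropy} & \text{Definition}\\
\hline
N_{r,c},\ \ r\in\R,\ c=\pm1 & 7 & 5 & \R & \text{Example \ref{exN}}\\
K_+,\ K_- & 7 & 6 & \R & \text{Example \ref{exK}}\\
L_+,\ L_- & 6 & 4 & 0 & \text{Example \ref{exL}}\\
\hline
\end{array}
\]
\end{theorem}

\begin{corollary}\label{cor}
No space in \emph{(b)} is locally $3$-symmetric, so Butruille's theorem fails for uncountably many structures of signature $(2,4)$. It holds locally whenever the automorphism algebra is not solvable or has isotropy of dimension at least two.
\end{corollary}

In particular, the examples with semisimple isotropy in \cite{AKW} are locally among the spaces in (a). The algebras of the family $N_{r,c}$ have the form of the symmetry algebras of Cartan's submaximal $(2,3,5)$-distributions \cite{Car,Wil}. Gover, Panai and Willse \cite{GPW} attach nearly K\"ahler structures to such distributions, and we expect that their construction also yields $N_{r,c}$. We neither prove nor use this, and we know of no earlier appearance of $K_\pm$ or $L_\pm$.

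Part of our argument resembles Anarella's classification of extrinsically homogeneous Lagrangian submanifolds of $\SL(2,\R)\times\SL(2,\R)$ \cite{Ana}. He does not list subgroups. He brings into normal form a pair of symmetric tensors that any transitive group must preserve, uses homogeneity to make the structure equations algebraic, and integrates each type. The degenerate types produce solvable examples with no Riemannian counterpart.

We work with the ambient space itself. Our pair of tensors consists of the two homogeneous parts of the metric along the orbits of an abelian ideal. It comes from the toric reduction of Moroianu and Nagy \cite{MN}, which we redo for complex metrics that may degenerate on the orbits. The real forms are then read off from canonical frames, a device also used in \cite{Ana}.

Section \ref{prelim} contains the structure equations and the first properties of automorphisms. In Section \ref{abelian} we find the normal forms. In Section \ref{homog} we present the examples and classify over $\C$. Theorem \ref{main} is proved in Section \ref{proofmain}.

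\section{Nearly K\"ahler six-manifolds}\label{prelim}

Juxtaposition of forms denotes their exterior product, and repeated indices are summed. For one-forms $\theta^1,\theta^2,\theta^3$ we write $\theta^{123}=\theta^1\theta^2\theta^3$ and $\theta^{(i)}=\theta^j\theta^k$, with $(i,j,k)$ cyclic. The cofactor matrix of $T$ is $\cof T$.

\subsection{The structure equations}
Let $\omega=g(J\cdot,\cdot)$. By \cite{SS}, a strict nearly K\"ahler six-manifold is Einstein with non-zero scalar curvature. With our normalization, the nearly K\"ahler condition is equivalent to the existence of a $(3,0)$-form $\psi_++i\psi_-$ such that
\begin{equation}\label{nk}
d\omega=3\psi_+,\qquad d\psi_-=-2\omega^2,\qquad \psi_+\psi_-=\tfrac23\omega^3\ne0 .
\end{equation}
The signature is then $(6,0)$ or $(2,4)$. The form $\omega$ determines $\psi_\pm$, $J$ and $g$.

\subsection{Complexification}
A locally homogeneous structure is analytic. It therefore extends to a holomorphic solution of \eqref{nk} on a germ of complex six-manifold, which we call a \emph{complex nearly K\"ahler structure}. The forms $\psi_+\pm i\psi_-$ are decomposable, and their products with $\omega$ vanish.

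From now on, an \emph{automorphism} is a vector field preserving $\omega$. The automorphisms of the complexification form the complexification of the real automorphism algebra. The linear part of an automorphism at a zero lies in $\g{sl}_3=\g{su}(3)\otimes\C$. Until Section \ref{proofmain} everything is complex, unless stated otherwise.

It is convenient to ignore the scale of $\omega$. We call a non-degenerate two-form $\omega$ \emph{admissible} if
\begin{equation}\label{adm}
d\omega=\alpha+\beta,\qquad \omega\alpha=0,\qquad d\alpha=\lambda\omega^2,
\end{equation}
where $\alpha,\beta$ are decomposable and $\lambda\neq0$ is constant. Then $\omega\,d\omega=0$, $\omega\beta=0$ and $\alpha\beta=\lambda\omega^3$. Hence $\frac{i\lambda}{3}\omega$ solves \eqref{nk}, and the admissible forms are the constant multiples of nearly K\"ahler forms. If $\omega$ is real, the structure is a real nearly K\"ahler structure exactly when $\beta=\bar\alpha$.

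\subsection{Commuting automorphisms}
The functions used below are the multi-moment maps of \cite{MN,RS}.

\begin{lemma}\label{two}
Let $X_1,X_2$ be linearly independent commuting automorphisms. Then $\omega(X_1,X_2)\not\equiv0$. If $aX_1+bX_2$ is an automorphism for some functions $a,b$, then $a$ and $b$ are constant.
\end{lemma}
\begin{proof}
By Cartan's formula, $d(\omega(X_1,X_2))=3\psi_+(X_1,X_2,\cdot)$. Suppose $\omega(X_1,X_2)\equiv0$. Then $\psi_+(X_1,X_2,\cdot)=0$, and so $\psi_-(X_1,X_2,\cdot)=0$ by type. Differentiating gives $\omega^2(X_1,X_2,\cdot,\cdot)=0$, that is, $\iota_{X_1}\omega\wedge\iota_{X_2}\omega=0$. But pointwise proportional Killing fields are linearly dependent.

For the second claim, the Killing equation gives $da=\kappa X_2^\flat$ and $db=-\kappa X_1^\flat$ for some function $\kappa$. The automorphism $(a-a(x))X_1+(b-b(x))X_2$ vanishes at $x$, with linear part $\pm\kappa X_1\wedge X_2$. Since $\g{sl}_3$ is orthogonal to $\omega$, we get $\kappa\,\omega(X_1,X_2)=0$. Thus $\kappa=0$.
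\end{proof}

Let $\g a=\spn\{X_1,X_2,X_3\}$ be a three-dimensional abelian algebra of automorphisms. With $(i,j,k)$ cyclic in the first formula, put
\[
\mu_i=\omega(X_j,X_k),\qquad \varepsilon=\psi_-(X_1,X_2,X_3),\qquad C_{ij}=g(X_i,X_j).
\]
We regard $\mu$ as a map into $\Lambda^2\g a^*\cong\C^3$. Note that $3\psi_+(X_1,X_2,X_3)=X_3(\mu_3)=0$.

\begin{lemma}\label{three}
We have $\varepsilon\not\equiv0$.
\end{lemma}
\begin{proof}
By \eqref{nk}, $d\varepsilon=4\mu_i\,\iota_{X_i}\omega$. If $\varepsilon\equiv0$, then $\mu_iX_i=0$, which contradicts Lemma \ref{two}.
\end{proof}

\section{Abelian algebras of automorphisms}\label{abelian}

\subsection{The potential}
We work where $\varepsilon\neq0$, and write $f=\varepsilon^2$ and $E=\mu_i\partial_i$. In the Riemannian case the next result is due to Moroianu and Nagy \cite{MN}.

\begin{proposition}\label{toric}
The $\mu_i$ are local coordinates on the space of orbits of $\g a$, and $C=\Hess\varphi$ for a function $\varphi(\mu)$ satisfying
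\begin{equation}\label{ma}
f=\tfrac83(\varphi-E\varphi),\qquad \det C=f+C(\mu,\mu).
\end{equation}
Conversely, a solution with $f\neq0$ determines a unique local nearly K\"ahler structure. This structure is real if $\varphi$ is real and $f>0$.
\end{proposition}
\begin{proof}
Since $\varepsilon\neq0$, the fields $X_i,JX_i$ form a frame. In the dual coframe $\theta^i,\gamma^i$,
\begin{gather*}
\omega=\mu_i(\theta^{(i)}+\gamma^{(i)})+C_{ij}\theta^i\gamma^j,\\
\psi_+=\varepsilon(\gamma^{123}-\theta^{(i)}\gamma^i),\qquad
\psi_-=\varepsilon(\theta^{123}-\theta^i\gamma^{(i)}).
\end{gather*}
The last condition in \eqref{nk} reads $f=\det C-C(\mu,\mu)$. We sort the other two by their degree in $\theta$. Degree two of the first, and degrees three and two of the second, give
\begin{equation}\label{toriceq}
d\mu_i=-3\varepsilon\gamma^i,\qquad df=-\tfrac83C_{ij}\mu_i\,d\mu_j,\qquad
d\theta^i=\tfrac4\varepsilon(\cof C-\mu\mu^T)_{il}\,\gamma^{(l)}.
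\end{equation}
Substituting \eqref{toriceq}, the remaining components are as follows.
\begin{itemize}
\item The part of $d\omega$ of degree one is
\[
\theta^i\big((\mu\times d\theta)_i-d(C_{ij}\gamma^j)\big)=\tfrac1{3\varepsilon}\theta^i\,dC_{ij}\,d\mu_j .
\]
It vanishes exactly when $C$ is a Hessian.
\item The part of $d\omega$ of degree zero is $\big(-9\varepsilon+\frac{12}{\varepsilon}(\det C-C(\mu,\mu))\big)\gamma^{123}=3\varepsilon\gamma^{123}$, as required.
\item The parts of degree one of $d\psi_-$ and of $-2\omega^2$ both equal $-4C_{ij}\mu_j\theta^i\gamma^{123}$.
\end{itemize}
The formula for $df$ integrates to the first equation in \eqref{ma}, after adding a constant to $\varphi$.

Conversely, given $\varphi$, we have
\[
\operatorname{div}\big(\varepsilon^{-3}(\cof C-\mu\mu^T)\big)=4\varepsilon^{-5}\big(\det C-f-C(\mu,\mu)\big)\mu=0.
\]
So the two-forms prescribed for $d\theta^i$ are closed. They are locally the curvature of a connection $\theta$, unique up to gauge.
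\end{proof}

The potential is defined up to a linear function. A change of basis of $\g a$ replaces it by $(\det A)^{-1}\varphi\circ A$, where $A$ is the induced map of $\Lambda^2\g a^*$.

An automorphism commuting with $\g a$ preserves $\mu$, so it has the form $y_iX_i$. It also preserves $\theta$, so the $y_i$ are constant. Hence \emph{$\g a$ is its own centralizer}, and abelian algebras of automorphisms have dimension at most three. By the uniqueness in Proposition \ref{toric}, the normalizer $\g n(\g a)$ satisfies
\[
\g n(\g a)/\g a\cong\g k:=\{A\in\g{gl}_3:\ \mathcal L_AC=(\tr A)\,C\}.
\]
Here $A$ is viewed as a linear vector field and $C=C_{ij}d\mu_id\mu_j$ as a symmetric tensor. For $A\in\g k$ we also have $Af=(\tr A)f$.

We call $\g a$ \emph{regular} if $\g n(\g a)$ has an open orbit. Equivalently, $\g k$ has an open orbit in $\C^3$.

\subsection{The four types}

\begin{lemma}\label{sl3}
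A two-dimensional subalgebra of $\g{sl}_3$ that contains no nilpotent matrix of rank one is a Cartan subalgebra or a Borel subalgebra of some $\g{so}_3$.
\end{lemma}
\begin{proof}
A non-semisimple element that is not nilpotent of rank one has a two-dimensional centralizer, which contains a nilpotent of rank one. This settles the abelian case. If $[h,e]=e$, then $e$ is a regular nilpotent. The centralizer of $e$ then conjugates $2h$ into the semisimple element of an $\g{sl}_2$-triple through $e$.
\end{proof}

\begin{lemma}\label{types}
If $\g a$ is regular, then in a suitable basis the potential is one of the following:
\[
\begin{array}{lll}
\hline
 &\varphi&\dim\g k\\
\hline
\text{Type I}& \frac1{\sqrt3}\mu_1\mu_2\mu_3\ \text{ or }\ \frac19(\mu_1^2+\mu_2^2+\mu_3^2)^{3/2}& 3\text{ or }4\\[1mm]
\text{Type II}& \mu_2^p\mu_3^{8/3-p}\ (p\in\C)\ \text{ or }\ \mu_3^{8/3}e^{\mu_2/\mu_3}& 4,\text{ but }6\text{ for }p\in\{0,\frac83\}\\[1mm]
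\text{Type III}& \mu_3^{8/3}+\mu_2^2/\mu_3&4\\[1mm]
\text{Type IV}& \mu_2^3\mu_3^2-\frac7{36}\mu_1^2/\mu_2&3\\[1mm]
\hline
\end{array}
\]
\end{lemma}
\begin{proof}
The function $Ef/f$ is $\g k$-invariant, so it is a constant $d$. By \eqref{toriceq} we have $C(\mu,\mu)=-\frac{3d}{8}f$, and \eqref{ma} becomes
\begin{equation}\label{ma2}
\det C=(1-\tfrac{3d}8)f.
\end{equation}
If $d=1$, then \eqref{ma} gives $C(s\mu)=s^{-1}\big(C-\frac38\log s\,\Hess f\big)(\mu)$, which is incompatible with \eqref{ma2}. So $d\neq1$. Therefore $\varphi=\varphi_d+\varphi_1$, where $\varphi_d=\frac{3f}{8(1-d)}$ and $\varphi_1$ is homogeneous of degree one.

The Hessians $C_d$ and $C_1$ of the two summands are the pair of tensors that we normalize. Both are multiplied by $\tr A$ under $A\in\g k$. Since $C_1\mu=0$, equation \eqref{ma2} excludes $d=0$. Thus $f$ is not constant, and $\g k$ is not perfect.

Let $P$ and $R$ be the restrictions of $C_d$ and $C_1$ to $\ker df$. Up to the non-zero factor $C(\mu,\mu)$, the determinant of $C$ is the sum of $\det P$, the mixed determinant of $P$ and $R$, and $\det R$. These terms contribute the distinct degrees $3d-6$, $2d-5$ and $d-4$. Comparing with \eqref{ma2}, we get $\operatorname{rank}C_1\le1$ and one of three cases:
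\begin{itemize}
\item $d=3$ and $\det P\neq0$;
\item $d=5$, $\det P=0$, and the mixed determinant is non-zero;
\item $d=\frac83$ and all three terms vanish.
\end{itemize}

\emph{The case $d=3$.} The algebra $(\g k+\C E)\cap\g{sl}_3$ has dimension at least two and annihilates $f$. It contains no nilpotent of rank one, because $\Hess f$ is non-degenerate. By Lemma \ref{sl3}, $f$ is a multiple of $\mu_1\mu_2\mu_3$ or of $Q^{3/2}$, with $Q$ a non-degenerate quadratic form. So $\g k$ lies in the diagonal algebra or in $\g{so}(Q)\oplus\C E$. As $\dim\g k\ge3$ and $\g k$ is not perfect, $E\in\g k$. Now $\mathcal L_EC_1=C_1$ forces $C_1=0$. Equation \eqref{ma2} fixes the coefficient up to sign, and we obtain type I.

\emph{A remark for $d\neq3$.} Here $E\notin\g k$, so $\g k$ embeds in $\g{pgl}_3$. Any $\g k$-invariant curve in the dual projective plane is a line. Otherwise $\g k$ would embed in the vector fields on that curve, and $\dim\g k\geq3$ would force $\g k\cong\g{sl}_2$ by Lie's theorem on vector fields in one variable.

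The map $[df]$ has the same rank as $P$, which is at most one. So we may assume $\partial_1f=0$. Likewise, suppose $C_1\neq0$. The image of $C_1$ is the tangent line of the curve $d\varphi_1$, and it is not constant because it annihilates $\mu$. So it sweeps out a projective line. Hence there is a unique constant direction $v$ with $C_1v=0$.

If $P\neq0$, then $\g k$ preserves $\C\partial_1$ and acts on the variables $(\mu_2,\mu_3)$ with an open orbit. So $f$ is a relative invariant of a non-scalar element of $\g{gl}_2$. Its Jordan form shows that, up to a constant and in suitable coordinates,
\begin{equation}\label{monomial}
f=\mu_2^p\mu_3^{d-p}\qquad\text{or}\qquad f=\mu_3^de^{\mu_2/\mu_3}.
\end{equation}
If $P=0$, then $f$ is a multiple of $\mu_3^d$.

\emph{The case $d=5$.} Here $P\neq0$, and \eqref{ma2} reads
\[
\big(\partial_2^2\varphi_5\,\partial_3^2\varphi_5-(\partial_2\partial_3\varphi_5)^2\big)\,\partial_1^2\varphi_1=-\tfrac78f .
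\]
So $\partial_1^2\varphi_1$ is non-zero and independent of $\mu_1$. Taking $v=\partial_3$, we find $\varphi_1=b\mu_1^2/\mu_2$ up to a linear function. The $2\times2$ Hessian determinant of $f$ is therefore a multiple of $\mu_2f$. Among the functions \eqref{monomial}, this leaves only $\varphi_5=a\mu_2^3\mu_3^2$. The equation gives $ab=-\frac7{36}$, and rescaling $\mu_1$ yields type IV.

\emph{The case $d=\frac83$.} If $C_1=0$, we have type II. Suppose $C_1\neq0$. We claim that $\varphi$ depends on only two variables.

If $P\neq0$, the vanishing of the mixed determinant gives $C_1\partial_1=0$, as claimed. If $P=0$ and the claim fails, we may take $f=\mu_3^{8/3}$ and $v=\partial_3$. Then each element of $\g k$ has the form $A'\oplus a\in\g{gl}_2\oplus\g{gl}_1$, with $a=\frac35\tr A'$ and $\mathcal L_{A'}C_1=\frac85(\tr A')C_1$. This fails for $A'=\mathrm{Id}$. Hence $\g k$ embeds in $\g{pgl}_2$ and is perfect, a contradiction.

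So $\varphi=\varphi(\mu_2,\mu_3)$. The image of $\g k$ in $\g{gl}_2$ has dimension at least two. It contains no non-zero scalars, since $\varphi_d$ and $\varphi_1$ have different degrees. Its derived algebra therefore contains a nilpotent element, say $\mu_3\partial_2$, which annihilates $f$ and $C_1$. This gives type III.

In types II and III, the coefficients are normalized by rescaling $\mu_1$ and $\mu_2$. The dimensions of $\g k$ follow from the same description.
\end{proof}

\section{Homogeneous nearly K\"ahler structures}\label{homog}

The complexifications of Butruille's spaces are $G_2/\SL_3$, $\Sp_4/(\C^*\times\SL_2)$, $\SL_3/T^2$ and $\SL_2^3/\Delta\SL_2$. We call the first of these the sphere. Its automorphism algebra is $\g g_2$, since the isotropy cannot exceed $\g{sl}_3$.

\subsection{Structures of type I and the sphere}

\begin{proposition}\label{typeI}
The two potentials of type I define $\SL_2^3/\Delta\SL_2$ and $\Sp_4/(\C^*\times\SL_2)$. The potential $\mu_3^{8/3}$ defines the sphere.
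\end{proposition}
\begin{proof}
In $\g{sl}_2^3$, let $\g a$ be the nilradical of a Borel subalgebra. Then $\g k$ contains all diagonal matrices. In $\g{sp}_4$, let $\g a$ be the nilradical of the Siegel parabolic. Then $\g k\supset\g{so}_3\oplus\C E$. In $\g g_2$, let $\g a$ be spanned by the three highest root vectors. Its normalizer is a nine-dimensional parabolic, whose Levi factor has an open orbit on $\Lambda^2\g a^*$. In each case $\g a$ is regular, and only one potential in Lemma \ref{types} has such a $\g k$.
\end{proof}

\subsection{Structures of type II}

\begin{example}\label{exN}
Let $\g g_{r,c}$ be the Lie algebra with basis $H,D,V_0,\dots,V_3,Z$, whose dual basis $h,t,x_0,\dots,x_3,z$ satisfies $dh=dt=0$ and
\begin{align*}
dx_0&=-hx_0-(c-9r^2)\,tx_3, & dx_1&=-hx_1-t(x_0+10r\,x_2),\\
dx_2&=-hx_2-tx_1, & dx_3&=-hx_3-tx_2,\\
dz&=-2hz+x_0x_3-x_1x_2.
\end{align*}
Its derived algebra is the Heisenberg algebra $V\oplus\C Z$, where $V=\spn\{V_j\}$. The element $D$ acts on $V$ as a cyclic element of $\g{sp}(V)$, with characteristic polynomial $(\lambda^2-r)(\lambda^2-9r)-c$. Put
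\begin{align*}
\omega&=t(x_1-9r\,x_3)+4hx_2+x_3z,\\
\Psi&=(3h+ix_2)(t-ix_3)(x_1+3r\,x_3-iz)=:\Psi_1+i\Psi_2,
\end{align*}
where
\begin{align*}
\Psi_1&=3h\big(t(x_1+3rx_3)+zx_3\big)-x_2(x_1x_3+zt),\\
\Psi_2&=3h(x_1x_3+zt)+x_2\big(t(x_1+3rx_3)+zx_3\big).
\end{align*}
The structure equations give $d\omega=\Psi_1$, $\omega\Psi=0$ and $d\Psi_2=\frac12\omega^2$. Neither $\omega$ nor $d\omega$ involves $x_0$. So $\omega$ is an invariant admissible form on the homogeneous space with isotropy algebra spanned by $V_0$. We call this space $N_{r,c}$. It is real when $r$ and $c$ are real.

For $\kappa\ne0$, the substitution $t\mapsto\kappa t$, $x_j\mapsto\kappa^{j-2}x_j$, $z\mapsto\kappa^{-1}z$ preserves $\omega$ and identifies $N_{r,c}$ with $N_{r/\kappa^2,\,c/\kappa^4}$.
\end{example}

\begin{proposition}\label{typeII}
The structures of type II are exactly the complex spaces $N_{r,c}$. For $c=0$ we obtain the sphere.
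\end{proposition}
\begin{proof}
Write the characteristic polynomial as $(\lambda^2-a^2)(\lambda^2-b^2)$. Since $D$ is cyclic and symplectic, the plane
\[
\ell=\ker\,(D-a)(D-b)=\operatorname{im}\,(D+a)(D+b)
\]
is Lagrangian. So $\g a=\C Z\oplus\ell$ is an abelian ideal. Take $X_1=Z$.

Then $V$ acts on $\mu$ through $\mu_2\partial_1$ and $\mu_3\partial_1$, and $H$ acts as $\diag(2,3,3)$. Hence $\partial_1f=0$ and $d=\frac83$. The type is not III, since there the eigenvalues of every element of $\g k$ are proportional to $(-1,11,6)$. So the type is II.

The element $D$ has trace $2(a+b)$ on $\Lambda^2\g a^*$. It acts on $(\mu_2,\mu_3)$ by a non-scalar matrix with eigenvalues $a$ and $b$. If $a\neq b$, then $f$ is a multiple of $\mu_2^p\mu_3^{8/3-p}$, with
\[
(p-2)a+(\tfrac23-p)b=0 .
\]
Every $p$ occurs, for $a=\frac23-p$ and $b=2-p$. If $a=b\neq0$, we get the exponential potential. If $c=0$, we may take $a=3b$, and then $f$ is a power of a linear form. Proposition \ref{typeI} applies.
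\end{proof}

\subsection{Structures of type III}

\begin{example}\label{exK}
Let $K_\pm$ be the real structure given by Proposition \ref{toric} for
\[
\varphi=-\mu_3^{8/3}\pm\mu_2^2/\mu_3,\qquad \mu_3>0.
\]
Here $\det C=0$ and $f=\frac{40}9\mu_3^{8/3}=-C(\mu,\mu)$, so \eqref{ma} holds. The algebra $\g k$ is spanned by $\mu_2\partial_1$, $\mu_3\partial_1$, $\mu_3\partial_2$ and $S=\diag(-1,11,6)$, and it is transitive. Hence $K_\pm$ is homogeneous under the seven-dimensional solvable algebra $\g g_K=\g n(\g a)$.

The derived algebra of $\g g_K$ has dimension six. The weights of $S$ on it are
\begin{equation}\label{weightsK}
9,\ -3,\ 2\quad\text{on }\g a,\qquad\qquad 12,\ 7,\ -5\quad\text{on the quotient by }\g a.
\end{equation}
Both signs complexify to the structure of type III, which we denote by $K$.
\end{example}

\subsection{Structures of type IV}

\begin{example}\label{exL}
For $s=\pm1$, let $\g g_L$ have basis $H,T,X,Y,Z,W$, whose dual basis satisfies $dh=dt=0$ and
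\[
dx=-hx-ty,\qquad dy=-hy-s\,tx,\qquad dz=-2hz+xy,\qquad dw=6hw .
\]
Put
\begin{align*}
\omega&=2z(x+3w)+2s\,yh+t(x+w),\\
\Psi&=-\big(2z-i\sqrt3(x-2w)\big)\big(y+i\sqrt3h\big)\big(t+i\sqrt3(x-4w)\big).
\end{align*}
Then $\omega\Psi=0$ and
\begin{align*}
\operatorname{Re}\Psi&=6zh(x-4w)+3th(x-2w)-6yxw+2zty=d\omega,\\
\operatorname{Im}\Psi&=\sqrt3\,\big((x-2w)yt-2zht-2zy(x-4w)-6hxw\big),\\
d\operatorname{Im}\Psi&=\sqrt3\,\big(8h(x+3w)zy-4h(x+w)yt-8s\,wztx\big)=\sqrt3\,s\,\omega^2 .
\end{align*}
So $\omega$ defines a real left invariant nearly K\"ahler structure $L_\pm$, where $\pm$ is the sign of $s$. The two complexifications are identified by $t\mapsto it$, $y\mapsto-iy$, $z\mapsto-iz$ and a rescaling. We denote the resulting structure by $L$.
\end{example}

\begin{proposition}\label{typeIV}
The structure of type IV is $L$.
\end{proposition}
\begin{proof}
Take $s=1$. The weights of $\g g_L$ on its derived algebra are
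\begin{equation}\label{weightsL}
h+t,\qquad h-t,\qquad 2h,\qquad -6h .
\end{equation}
Consider the abelian ideal with basis $X_1=X+Y$, $X_2=Z$, $X_3=W$. The functions $\mu_1,\mu_2,\mu_3$ have weights $-4h$, $t-5h$ and $t+3h$, whose sum is $2t-6h$. The element $X-Y$ acts as a non-zero multiple of $\mu_1\partial_2$. So $f$ is a multiple of $\mu_1^3\mu_3^2$, and $d=5$.
\end{proof}

\subsection{Structures without a regular abelian algebra}
We first reduce to three kinds of Lie algebra.

\begin{proposition}\label{reduction}
Suppose that a locally homogeneous structure has no regular $\g a$. Then it is locally a left invariant structure on a group with Lie algebra $\g{sl}_2\ltimes\g{heis}_3$, $\g{gl}_2\ltimes\C^2$, or $\g{sl}_2\oplus\g r$ with $\dim\g r=3$.
\end{proposition}
\begin{proof}
Let $\g l$ be an algebra of automorphisms that has an open orbit and has minimal dimension. Let $\g h$ be its isotropy at a generic point. By minimality, no proper subalgebra $\g p$ satisfies $\g p+\g h=\g l$.

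\emph{Step 1: $\g l$ is not solvable.} In a complex solvable algebra, a maximal abelian ideal is its own centralizer. If this ideal had dimension at most two, then $\dim\g l\le5$. So it would have dimension three, and it would be regular.

\emph{Step 2: every simple subalgebra of $\g l$ is $\g{sl}_2$.} Otherwise $\g l$ contains $\g{sp}_4$ or $\g{sl}_3$. In $\g{sp}_4$, the Siegel nilradical is regular.

Suppose $\g l\supsetneq\g{sl}_3$. Let $Y$ be a highest weight vector, of weight $\lambda$, in a complementary submodule. Let $\alpha_1,\alpha_2$ be the simple roots and $\vartheta$ their sum. The abelian algebra $\spn\{e_\vartheta,e_{\alpha_1},Y\}$ is normalized by the Borel subalgebra. The functions $\omega(e_\vartheta,e_{\alpha_1})$ and $\omega(e_\vartheta,Y)$ have weights $\vartheta+\alpha_1$ and $\vartheta+\lambda$. These are independent, since the first is singular and the second is not. Also, $e_{\alpha_2}$ moves $\omega(e_{\alpha_1},Y)$ by a non-zero multiple of $\omega(e_\vartheta,Y)$. So this abelian algebra is regular.

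Finally, suppose $\g l=\g{sl}_3$, so that $\dim\g h=2$. By minimality, $\g h$ has no open orbit on the projective plane or on its dual. By Lemma \ref{sl3}, we may assume $\g h=\spn\{E_{12},A\}$. The absence of open orbits then says that $A$ is scalar on $\C^3/\C e_1$ and on $\spn\{e_1,e_3\}$. Thus $A\in\C E_{12}$, a contradiction.

\emph{Step 3: $\g h=0$.} By minimality, $\g h$ lies in every subalgebra of codimension one. These include the hyperplanes containing $[\g l,\g l]$, and the preimages of the Borel subalgebras of each simple quotient. Hence $\g h$ lies in the nilpotent ideal $\g u=[\g l,\g l]\cap\operatorname{rad}\g l$. The orbits of $\g u$ then have dimension $6-\dim(\g l/\g u)\le3$.

Suppose $\dim\g u\ge4$. A maximal abelian ideal $\g a$ of $\g u$ is self-centralizing, so it has dimension three. By Lemma \ref{three}, it has the same generic orbits as $\g u$. Thus $\g u$ preserves $\mu$ and centralizes $\g a$, which is impossible.

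So $\dim\g u\le3$. By Lemma \ref{two}, a basis of $\g u$ is pointwise independent at a generic point. Hence $\g h=0$.

Thus $\g l$ is six-dimensional and not solvable, and it has no three-dimensional abelian ideal. The Levi decomposition leaves the algebras in the statement.
\end{proof}

For these algebras we regard $\omega$ as an admissible element of $\Lambda^2\g l^*$, and we use the notation of \eqref{adm}.

\begin{proposition}\label{heis}
There is no admissible form on $\g{sl}_2\ltimes\g{heis}_3$.
\end{proposition}
\begin{proof}
Take a dual basis with
\begin{gather*}
dh=-pq,\qquad dp=-2hp,\qquad dq=2hq,\\
dx=-hx-py,\qquad dy=-qx+hy,\qquad dz=xy .
\end{gather*}
Let $\eta=\iota_Z\omega$, where $Z$ spans the center. By Lemma \ref{two}, $\eta$ does not vanish on $\g{heis}_3$. After an inner automorphism, $\eta=y+\kappa p$.

The form $\eta\omega=\frac12\iota_Z\omega^2$ is a closed three-form on $\g{sl}_2\ltimes\C^2$. Such forms are spanned by
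\[
hpq,\qquad pqx-hpy,\qquad hqx-pqy,\qquad hpx,\qquad hqy .
\]
Among them, only the multiples of $hq\eta$ have zero product with $\eta$. So $\eta\omega$ is a multiple of $hq\eta$, and hence $\eta\omega^2=0$. This contradicts the non-degeneracy of $\omega$.
\end{proof}

\begin{proposition}\label{aff}
Every admissible form on $\g{gl}_2\ltimes\C^2$ defines $\SL_3/T^2$.
\end{proposition}
\begin{proof}
This algebra is a parabolic subalgebra of $\g{sl}_3$, and it has an open orbit on $\SL_3/T^2$. So it suffices to prove uniqueness up to automorphisms and scale. Take a dual basis with
\begin{gather*}
du=-pq,\qquad dv=pq,\qquad dp=-(u-v)p,\qquad dq=(u-v)q,\\
dx=-ux-py,\qquad dy=-qx-vy ,
\end{gather*}
and put $\tau=u+v$. By Lemma \ref{two}, $\omega$ is non-zero on $\C^2$. After scaling, $\omega=\tilde x\tilde y+\omega_0$, where $\tilde x=x+\ell_1$, $\tilde y=y+\ell_2$, and $\ell_1,\ell_2,\omega_0$ are forms on $\g{gl}_2$. Set
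\[
\Theta_1=d\ell_1+u\ell_1+p\ell_2,\qquad \Theta_2=d\ell_2+q\ell_1+v\ell_2 .
\]
Then
\[
d\omega=-\tau\tilde x\tilde y+\Theta_1\tilde y-\tilde x\Theta_2+d\omega_0 .
\]
The condition $\omega\,d\omega=0$ gives $d\omega_0=\tau\omega_0$ and $\omega_0\Theta_j=0$. The first equation says that $\omega_0=\tau\sigma-d\sigma$ for some $\sigma\in\g{sl}_2^*$. Since $\omega_0^2\neq0$, the form $\sigma$ is not null. After conjugation, $\sigma$ is a multiple of $u-v$ and $\omega_0=c(pq-uv)$, with $c\neq0$.

By a translation we remove $u$ from $\ell_1$ and $v$ from $\ell_2$. The equations $\omega_0\Theta_j=0$ then give $\ell_1=b_1q+c_1v$ and $\ell_2=b_2p+c_2u$. Hence
\begin{align*}
\Theta_1&=b_1(2u-v)q+c_1(pq+uv)-c_2up,\\
\Theta_2&=b_2(2v-u)p-c_2(pq+uv)-c_1vq .
\end{align*}

Let $\zeta_+$ and $\zeta_-$ be the coefficients of $\tilde x\tilde y$ in $\alpha$ and $\beta$, so that $\zeta_++\zeta_-=-\tau$. The equation for $d\alpha$ gives $d\zeta_+-\tau\zeta_+=2\lambda\omega_0$. So $\zeta_+=mu+nv$ with $m\neq n$, and $\zeta_+,\zeta_-$ span $\spn\{u,v\}$. By decomposability,
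\[
\alpha=\zeta_+(\tilde x+A_1)(\tilde y+A_2),\qquad \beta=\zeta_-(\tilde x+B_1)(\tilde y+B_2),
\]
for some forms $A_j,B_j$ on $\g{gl}_2$. Then $\Theta_j=\zeta_+A_j+\zeta_-B_j$. This forces $c_1=c_2=0$, and $A_1\equiv a_1q$, $A_2\equiv a_2p$ modulo $u,v$.

The condition $\omega\alpha=0$ now gives $\alpha=\zeta_+(\tilde x+a_1q)(\tilde y+a_2p)$ and $a_1a_2=c$. The monomials $uvq\tilde y$ and $uv\tilde xp$ do not occur in $\omega^2$. Their coefficients in $d\alpha$ must vanish, that is,
\[
(2m+n)a_1=-(m+2n)b_1,\qquad (m+2n)a_2=-(2m+n)b_2 .
\]
Since $a_1a_2\neq0$ and $\zeta_+\neq0$, neither $2m+n$ nor $m+2n$ is zero. Hence $b_1b_2=c$. A diagonal matrix and a rescaling make $b_1=b_2=1$, so $\omega=(x+q)(y+p)+pq-uv$.
\end{proof}

\begin{proposition}\label{product}
Every admissible form on $\g{sl}_2\oplus\g r$, with $\dim\g r=3$, defines $\SL_2^3/\Delta\SL_2$.
\end{proposition}
\begin{proof}
Choose $a^i\in\g{sl}_2^*$ with $da^i=a^{(i)}$, and grade forms by their bidegree. Write $\omega=\omega_1+a^iB^i+\omega_2$, where $\omega_1\in\Lambda^2\g{sl}_2^*$, $B^i\in\g r^*$ and $\omega_2\in\Lambda^2\g r^*$. Exact four-forms have no $(3,1)$-part, so $\omega_1a^iB^i=0$. Since $\omega^3\neq0$, the $B^i$ form a basis, and then $\omega_1=0$. Write $dB^i=n_{il}B^{(l)}$.

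The $(3,0)$-part of $d\omega$ is zero, and its $(2,1)$-part $a^{(i)}B^i$ has rank three. A decomposable form with zero $(3,0)$-part has a $(2,1)$-part of rank at most one. So $\alpha$ and $\beta$ have opposite non-zero $(3,0)$-parts. Consequently there are a matrix $T$ and a number $\delta\neq0$ such that, with $F=a+TB$,
\[
\alpha=\tfrac1{2\delta}(F+\delta B)^{123},\qquad \beta=-\tfrac1{2\delta}(F-\delta B)^{123}.
\]
The condition $\omega\alpha=0$ gives $\omega=F^iB^i$. Moreover,
\[
\alpha+\beta=F^{(i)}B^i+\delta^2B^{123},\qquad \delta(\alpha-\beta)=F^{123}+\delta^2F^iB^{(i)} .
\]
The $(1,2)$- and $(0,3)$-parts of $d\omega=\alpha+\beta$ are
\[
n=T^T-(\tr T)\,\mathrm{Id},\qquad \sum_{i<j}(T_{ij}-T_{ji})^2=\tr\cof T+\delta^2 .
\]
The $(2,2)$-part of $d(\alpha-\beta)=2\lambda\omega^2$ says that $Tn+\cof T=-\kappa^2\,\mathrm{Id}$ for some $\kappa$. Taking the trace gives $-3\kappa^2=\delta^2$, so $\kappa\neq0$.

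Put $\theta_\pm=-(T\pm\kappa)B$. Then
\[
\cof(T\pm\kappa)=\cof T\mp\kappa n+\kappa^2=-(T\pm\kappa)n,
\]
which means that $d\theta_\pm^i=\theta_\pm^{(i)}$. So $(a,\theta_+,\theta_-)$ is the pullback of the Maurer--Cartan form under a local map into $\SL_2^3$. The invariant two-form of $\SL_2^3/\Delta\SL_2$, which is unique up to scale, pulls back to
\[
a^i\theta_+^i+\theta_+^i\theta_-^i+\theta_-^ia^i=-2\kappa\,\omega .
\]
Since $\omega$ is non-degenerate, the induced map to the quotient is a local diffeomorphism.
\end{proof}

\subsection{The automorphism algebras}

\begin{proposition}\label{full}
The full automorphism algebras of $N_{r,c}$ with $c\neq0$, of $K$ and of $L$ are $\g g_{r,c}$, $\g g_K$ and $\g g_L$, respectively.
\end{proposition}
\begin{proof}
Let $\g g_0$ be one of these three algebras, and let $\g g\supset\g g_0$ be the full algebra. In each case $\g u_0=[\g g_0,\g g_0]$ is the nilradical of $\g g_0$.

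\emph{Step 1: the structure is not the sphere.} Otherwise $\g g_0$ lies in a Borel subalgebra of $\g g_2$. Its six-dimensional nilradical $\g u$ contains $\g u_0$.

For $\g g_{r,c}$, the algebra $\g u_0$ is two-step nilpotent and has codimension one in $\g u$. So it is the sum of the positive root spaces other than that of the short simple root. The four roots of $\g u_0$ modulo its center form an arithmetic progression. Hence $D$ has eigenvalues $\pm b,\pm3b$ on $V$, which means $c=0$.

For $\g g_K$ we get $\g u_0=\g u$. The weights \eqref{weightsK} are distinct and non-zero, so a maximal torus preserves each weight space. Then the whole eight-dimensional Borel subalgebra normalizes $\g a$, whereas $\dim\g n(\g a)=7$.

For $\g g_L$, the weights \eqref{weightsL} span a plane. So $2h$ and $-6h$ would both be positive roots, which is absurd.

\emph{Step 2: $\g g_0$ is a maximal solvable subalgebra of $\g g$.} As in Proposition \ref{reduction}, a larger solvable subalgebra normalizes a regular abelian algebra. The structure is not the sphere, so this subalgebra has dimension at most seven by Lemma \ref{types}.

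This leaves only the possibility that $\g g_L$ lies in $\g g_K$ or in some $\g g_{r,c}$. The weights of $\g g_K$ span only a line. The weights of $\g g_{r,c}$ are $2h$, $h\pm at$ and $h\pm bt$, and none is a negative multiple of another. Both possibilities contradict \eqref{weightsL}.

\emph{Step 3: $\g g$ is solvable.} Otherwise there is an $\g{sl}_2$-triple $(e,h_0,e')$, with $e,h_0\in\g g_0$, such that $\g p=\g g_0+\C e'$ is a subalgebra. Then $\g u_0=\C e\oplus\g u_1$, where $\g u_1=\g u_0\cap\operatorname{rad}\g p$ is an ideal of $\g p$ and in particular an $\g{sl}_2$-module.

For $\g g_K$, the module $\g u_1$ has dimension five, so it has a zero weight. This contradicts \eqref{weightsK}.

For $\g g_{r,c}$, the center of $\g u_1$ is two-dimensional and contains the invariant line $[\g u_1,\g u_1]$. So it is a trivial module. It is therefore central in the Heisenberg algebra $\g u_0$, which is impossible.

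For $\g g_L$, one of the weights \eqref{weightsL} takes the value $2$ on $h_0$, and the other three take the values $k,0,-k$ for some $k$. The weight $2h$ is among those three, since $Z\in[\g u_0,\g u_0]\subset\g u_1$. If $-6h$ is also among them, then $h(h_0)=0$, hence $t(h_0)=0$, and no weight equals $2$. If it is not, the three values add up to $4h(h_0)\neq0$. Both cases are impossible.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be a real locally homogeneous strict nearly K\"ahler six-manifold. If its complexification has a regular $\g a$, we apply Lemma \ref{types}, Propositions \ref{typeI}, \ref{typeII} and \ref{typeIV}, and Example \ref{exK}. If not, we apply Propositions \ref{reduction}--\ref{product}. So the complexification is one of Butruille's four spaces, or $N_{r,c}$ with $c\neq0$, or $K$, or $L$. It remains to find the real forms.

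\emph{The $3$-symmetric case.} The canonical Hermitian connection has parallel torsion and curvature, because this holds after complexification. So $M$ is locally $3$-symmetric (see \cite{Gray}). Its transvection algebra is a real form of $\g g_2$, $\g{sp}_4$, $\g{sl}_3$ or $\g{sl}_2^3$ that is preserved by the automorphism of order three.

For $\g g_2$, the fixed algebra is $\g{su}(3)$ in the compact form and $\g{su}(1,2)$ in the split form. For $\g{sp}_4$, the automorphism is conjugation by an element with eigenvalues $1,1,e^{\pm2\pi i/3}$. For $\g{sl}_3$, the eigenvalues are $1,e^{\pm2\pi i/3}$. Each of the three real forms of $\g{sp}_4$ and of $\g{sl}_3$ has one such automorphism, up to equivalence and inversion. For $\g{sl}_2^3$, the automorphism permutes the factors cyclically, so the real form is $\g{su}(2)^3$ or $\g{sl}(2,\R)^3$. This gives the ten spaces in (a), which are those of \cite{But,Kath,Sch}.

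In the remaining cases, complex conjugation acts on the algebra of Proposition \ref{full} and preserves the isotropy at a real point. Anything defined canonically by the algebra, the isotropy and the tensors $\omega$ and $g$ is therefore real.

\emph{Real forms of $N_{r,c}$.} The character $h$ is real, since $2h$ is the weight on the center of the nilradical. The formulas for $\omega$ and $\Psi$ show that $g(H,\cdot)$ is a non-zero multiple of $h$. So the affine line $H+\C V_0$ is real. Its points are conjugate under the isotropy, so we may assume that $H$ is real.

The eigenspaces $\spn\{H,D\}$, $V$ and $\C Z$ of $\ad H$ are then real. So are the line $\C D=\ker h\cap\spn\{H,D\}$ and the isotropy line $\C V_0$. After rescaling $D$ and $V_0$, the numbers $r,c$ and the whole basis are real. The fundamental form of $M$ is then
\[
a\big(t(x_1-9rx_3)+4hx_2\big)+b\,x_3z,\qquad a,b\in\R\setminus\{0\}.
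\]
The substitution $x_j\mapsto\kappa x_j$, $z\mapsto\kappa^2z$ multiplies $b/a$ by $\kappa^2$. For $\kappa=i$ it makes each factor of $\Psi$ real up to a scalar. So $ab<0$ would give $\beta\neq\bar\alpha$. Hence $ab>0$, and we may take $a=b$. A real rescaling of $D$ makes $c=\pm1$.

The eigenvalues of $D$ on $V$, up to a common real factor, are invariants of the real Lie algebra. So the spaces $N_{r,\pm1}$ are pairwise non-isomorphic.

\emph{Real forms of $K$.} The only scalar that preserves the set of six weights \eqref{weightsK} is $1$. An ideal contained in $[\g g_K,\g g_K]$ is determined by its weights. So $\g a$ is preserved by every linear or antilinear automorphism of $\g g_K$. In particular $\g a$ is real, the potential is real, and $f>0$.

A real change of basis brings the potential to $-\mu_3^{8/3}\pm\mu_2^2/\mu_3$. The sign records whether $C_1$ is positive or negative semidefinite, so it is an invariant. We obtain $K_+$ and $K_-$.

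\emph{Real forms of $L$.} Again $h$ is real and $g(H,\cdot)$ is a non-zero multiple of $h$. So $H$ is real, and so are $\C T$, $\C Z$, $\C W$ and $\spn\{X,Y\}$. The line $\C Y$ is the kernel of $\omega(Z,\cdot)$ in this plane, and $\C X=[T,\C Y]$.

We can therefore rescale the basis so that it is real and satisfies the equations of Example \ref{exL} for some $s=\pm1$. The fundamental form is then
\[
b\,z(x+3w)+a\big(2s\,yh+t(x+w)\big),\qquad a,b\in\R\setminus\{0\}.
\]
Multiplying $x,y,w$ by $\kappa$ and $z$ by $\kappa^2$ multiplies $b/a$ by $\kappa^2$. As before, $\kappa=i$ makes the factors of $\Psi$ real up to scalars. Hence $ab>0$, and we may take $b=2a$. We obtain $L_+$ or $L_-$. They differ because $\ad T$ has real eigenvalues on $\spn\{X,Y\}$ for $s=1$ and imaginary ones for $s=-1$.

Conversely, Examples \ref{exN}, \ref{exK} and \ref{exL} are homogeneous and nearly K\"ahler. Each is realized on the quotient of a simply connected solvable group by a connected subgroup, which is diffeomorphic to $\R^6$. Their signature is $(2,4)$, because a homogeneous Riemannian manifold with positive Ricci curvature is compact. By Proposition \ref{full}, the rows of the table in (b) are distinguished from each other, and from (a), by their automorphism algebras.
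\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For each space in (b), the character $\tr\ad$ of $\g g$ is non-zero and vanishes on the isotropy. It defines a non-zero covector that is fixed by every local isomorphism fixing the base point. But $-\frac12+\frac{\sqrt3}2J$ fixes no non-zero covector, so the space is not locally $3$-symmetric. The last statement follows from the table in (b).
\end{proof}

\end{document}
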